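\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\cA{\mathcal{A}}
\newcommand\RK{\mathsf{RK}}
\newcommand\wt{\operatorname{wt}}
\newcommand\one{\mathbf{1}}

\title[Optimal implicit SSP methods]{Optimal implicit strong stability
  preserving methods and paths with backward steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In 2009, Ketcheson, Macdonald, and Gottlieb conjectured that the
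  strong stability preserving coefficient of an implicit Runge--Kutta
  method with \(s\) stages is at most \(2s\) if the method has order
  two, and at most \(s-1+\sqrt{s^2-1}\) if it has order three. In this
  paper, we prove both conjectures and show that the optimal methods
  are unique. The proof expands the implicit equations as sums over
  paths with backward steps and factors these sums using restricted
  paths. For each linear order \(p\ge4\), we show that the optimal
  coefficient is \(2s-(\tau_p+o(1))s^{2/3}\) for an explicit constant
  \(\tau_p\). We also extend the bound \(2s\) to multistep methods
  with \(s\) stages.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{Runge--Kutta method} with \(s\) stages is a pair \((A,b)\),
where \(A=(a_{ij})\) is a real \(s\times s\) matrix and \(b\in\RR^s\).
It advances an approximate solution of \(u'=F(u)\) by
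\begin{equation}\label{eq:RK}
  y_i=u^n+\Delta t\sum_{j=1}^s a_{ij}F(y_j),\qquad
  u^{n+1}=u^n+\Delta t\sum_{j=1}^s b_jF(y_j).
\end{equation}
The method is \emph{explicit} if \(A\) is strictly lower triangular and
\emph{diagonally implicit} if \(A\) is lower triangular. A diagonally
implicit method with \(a_{11}=\dots=a_{ss}\) is \emph{singly diagonally
  implicit}. Unless stated otherwise, we put no condition on \(A\).

Suppose that the Euler step \(u\mapsto u+\Delta tF(u)\) does not
increase a given convex functional, such as the total variation, when
\(0<\Delta t\le\Delta t_0\). Then \eqref{eq:RK} inherits this property
for \(\Delta t\le\cC\Delta t_0\), where \(\cC=\cC(A,b)\) is the
\emph{strong stability preserving (SSP) coefficient} of the method.
This quantity goes back to Shu and Osher~\cite{SO} and
Kraaijevanger~\cite{Kra91}, and it is a standard criterion for choosing
time discretizations of hyperbolic conservation laws; see \cite{GKS}.
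Its definition is recalled in Section~\ref{sec:pre}.

A consistent explicit method has \(\cC\le s\). The backward Euler
method has \(\cC=\infty\), but Spijker~\cite{Spi83} showed that this is
impossible for methods of order at least two. It is thus a basic
question how large \(\cC\) can be for such methods. The candidates for
the optimum belong to the following family. For \(r>0\), let
\(\RK_s(r)\) be the method with
\begin{equation}\label{eq:family}
  b_i=\frac1s,\qquad a_{ii}=\frac{r+1-s}{r(s+1)},\qquad
  a_{ij}=\frac{r+2}{r(s+1)}\quad(j<i),\qquad a_{ij}=0\quad(j>i).
\end{equation}
For example, \(\RK_s(2s)\) performs \(s\) steps of the implicit
midpoint rule.

\medskip

In 2008, Ferracina and Spijker~\cite{FS08} conjectured that
\(\RK_s(2s)\) and \(\RK_s(s-1+\sqrt{s^2-1})\) maximize \(\cC\) among
singly diagonally implicit methods of orders two and three,
respectively. On the basis of numerical optimization, Ketcheson,
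Macdonald, and Gottlieb~\cite{KMG} conjectured that the same methods
are optimal among all Runge--Kutta methods. Some cases with small \(s\)
were verified in \cite{FS08,KMG,LK}, and Kocsis and
N\'emeth~\cite{KN} settled order two for diagonally implicit methods.
To our knowledge, both conjectures in \cite{KMG} have remained open.

The first of them would follow from an older conjecture of van de
Griend and Kraaijevanger~\cite{GK} on absolutely monotonic rational
functions. However, that conjecture was disproved by L\'oczi and
Ketcheson~\cite{LK}. Hence a proof has to use more than the degree and
the absolute monotonicity of the stability function.

Our main result proves both conjectures. It needs only the \emph{linear
  order}, that is, the order of the method on linear equations with
constant coefficients. This is at least the classical order.

\begin{theorem}\label{thm:main}
  Let \(\cC\) be the SSP coefficient of a Runge--Kutta method with
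  \(s\) stages.
  \begin{enumerate}
  \item If the linear order is at least two, then \(\cC\le 2s\).
  \item If the linear order is at least three and \(s\ge2\), then
    \(\cC\le s-1+\sqrt{s^2-1}\).
  \end{enumerate}
  In each case, if \(r\) denotes the upper bound, then \(\cC=r\) if and
  only if the method is \(\RK_s(r)\) up to a renumbering of the stages.
  These methods satisfy the classical conditions of orders two and
  three, respectively.
\end{theorem}

For higher linear orders we find the optimum asymptotically. Let
\(\cC_{s,p}\) be the supremum of \(\cC\) over the methods with \(s\)
stages and linear order at least \(p\). These numbers were studied
numerically in \cite{CGGS}. Define polynomials \(m_n(\tau)\) and
matrices \(H_p(\tau)\) by
\[
  \sum_{n\ge0}m_n(\tau)\frac{\eta^n}{n!}
  =\exp\Bigl(\tau\eta^2-\frac23\eta^3\Bigr),\qquad
  H_p(\tau)=\bigl(m_{i+j}(\tau)\bigr)_{i,j=0}^{\lfloor p/2\rfloor},
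\]
and let \(\tau_p\) be the infimum of the \(\tau\ge0\) for which
\(H_p(\tau)\) is positive semidefinite.

\begin{theorem}\label{thm:high}
  For fixed \(p\ge4\), as \(s\to\infty\), we have
  \[
    \cC_{s,p}=2s-(\tau_p+o(1))s^{2/3}.
  \]
  The same formula holds for the supremum over singly diagonally
  implicit methods. The first constants are \(\tau_4=\tau_5=1\) and
  \(\tau_6=\tau_7=(2+\sqrt7)^{1/3}\).
\end{theorem}

Lenferink~\cite{Len} proved that \(\cC\le2\) for implicit linear
multistep methods of order at least two. In Theorem~\ref{thm:multi}, we
prove the bound \(2s\) for methods with \(s\) stages and any number of
steps. This contains both his bound and the first bound in
Theorem~\ref{thm:main}.

\medskip

Our approach resembles the work of Kim and Song~\cite{KS} on
orthogonal polynomials of type \(R_{II}\). They model an implicit
recurrence by paths that may step backward, so that each moment is an
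infinite sum. They then use restricted paths, which stop as soon as
they reach a prescribed place, to factor these sums and to reveal
positivity that is hidden in a rational expression. We use their terminology
for a similar expansion of the equations \eqref{eq:RK}, although no theorem of \cite{KS} is
needed. Here backward steps occur when the method is not diagonally
implicit. We collect them into restricted loops. The restricted loops
at a stage form a path model of the same kind with fewer stages, which
makes an induction possible.

In probabilistic terms, our moments are those of phase-type
distributions. Once the path model is in place, the inequality needed
for order two is a theorem of Aldous and Shepp~\cite{AS}; see also
\cite{OC,Telek}. The inequality needed for order three is known for
acyclic phase-type distributions \cite{BHT,OH}, that is, in the absence
of backward steps. We prove it in general, and our argument gives the
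Aldous--Shepp inequality along the way.

\medskip

Section~\ref{sec:pre} contains the definitions. In
Section~\ref{sec:paths}, we express the stability function as a sum
over paths and factor this sum. In Section~\ref{sec:ineq}, we derive
the two moment inequalities with their equality cases.
Theorems~\ref{thm:main} and \ref{thm:high} are proved in
Sections~\ref{sec:opt} and \ref{sec:high}. Finally,
Section~\ref{sec:multi} treats multistep methods.

\section{Preliminaries}\label{sec:pre}

In this section, we define the SSP coefficient and the paths used in
this paper. We write \([m]=\{1,\dots,m\}\) and denote by \(\one\) the
column vector of ones. Inequalities for vectors and matrices are
entrywise.

\begin{definition}\label{def:ssp}
  A number \(r>0\) is \emph{admissible} for \((A,b)\) if \(I+rA\) is
  invertible and
  \begin{equation}\label{eq:weights}
    \alpha=rA(I+rA)^{-1},\quad \beta^T=rb^T(I+rA)^{-1},\quad
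    v=\one-\alpha\one,\quad v_0=1-\beta^T\one
  \end{equation}
  are all nonnegative. The \emph{SSP coefficient} \(\cC\) is the
  supremum of the admissible numbers, or \(0\) if there are none.
\end{definition}

With the notation \eqref{eq:weights}, the equations \eqref{eq:RK} are
equivalent to
\begin{equation}\label{eq:SO}
  y_i=v_iu^n+\sum_{j}\alpha_{ij}\Bigl(y_j+\frac{\Delta t}{r}F(y_j)\Bigr),
  \qquad
  u^{n+1}=v_0u^n+\sum_j\beta_j\Bigl(y_j+\frac{\Delta t}{r}F(y_j)\Bigr).
\end{equation}
Thus \(r\) is admissible when the right-hand sides are convex
combinations. For irreducible methods, the resulting step size
restriction is also necessary; see \cite{GKS,Kra91}.

\begin{lemma}\label{lem:attained}
  If \(0<\cC<\infty\), then \(\cC\) is admissible.
\end{lemma}
\begin{proof}
  For admissible \(r\), the entries of \(\alpha\) lie in \([0,1]\) and
  \((I-\alpha)(I+rA)=I\). Letting \(r\to\cC\) along a sequence for
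  which \(\alpha\) converges, we see that \(I+\cC A\) is invertible.
  The nonnegativity follows by continuity.
\end{proof}

The \emph{stability function} of \((A,b)\) is
\(\psi(z)=1+zb^T(I-zA)^{-1}\one\). The method has linear order at least
\(p\) if \(\psi(z)=e^z+O(z^{p+1})\), or equivalently, if
\(b^TA^{k-1}\one=1/k!\) for \(1\le k\le p\). Classical order two is the
same as linear order two. Classical order three means linear order
three together with
\begin{equation}\label{eq:nonlinear}
  \sum_i b_i(A\one)_i^2=\frac13.
\end{equation}

Now we turn to paths. A \emph{path} on a finite set \(S\) of integers is
a possibly empty sequence \(\omega=(i_1,\dots,i_n)\) of elements of
\(S\). We write \(|\omega|=n\). A pair \((i,j)\) of consecutive entries
is a \emph{down step} if \(j<i\), a \emph{horizontal step} if \(j=i\),
and a \emph{backward step} if \(j>i\). A path is \emph{self-avoiding}
if its entries are distinct.

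\begin{definition}\label{def:system}
  A \emph{weight system} on \(S\) consists of a nonnegative matrix
  \(\alpha=(\alpha_{ij})_{i,j\in S}\) with spectral radius less than
  \(1\), nonnegative vectors \(\beta,v\in\RR^S\), and a number
  \(v_0\ge0\). The empty path has weight \(v_0\), and
  \[
    \wt(i_1,\dots,i_n)=\beta_{i_1}\alpha_{i_1i_2}\cdots
    \alpha_{i_{n-1}i_n}v_{i_n},\qquad n\ge1.
  \]
  The \emph{moments} \(\mu_n\) of the weight system are defined by
  \[
    M(x)=\sum_{\omega}\frac{\wt(\omega)}{(1-x)^{|\omega|}}
    =\sum_{n\ge0}\mu_nx^n,
  \]
  where \(\omega\) runs over all paths on \(S\).
\end{definition}

By the condition on the spectral radius, the sum over paths converges
absolutely for \(x\) near \(0\). Clearly \(\mu_n\ge0\). Note that we
make no assumption on the row sums of \(\alpha\).

\begin{definition}\label{def:loop}
  For \(i\in S\), a \emph{restricted loop} at \(i\) in \(S\) is a path
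  on \(S\) that starts at \(i\) and stops at its first return to \(i\).
  It has the form \((i,i_1,\dots,i_n,i)\) with \(n\ge0\) and
  \(i_1,\dots,i_n\in S\setminus\{i\}\). The generating function for
  these loops is
  \[
    E_{i,S}(x)=\alpha_{ii}+\sum_{n\ge1}\
    \sum_{i_1,\dots,i_n\in S\setminus\{i\}}
    \frac{\alpha_{ii_1}\alpha_{i_1i_2}\cdots\alpha_{i_ni}}{(1-x)^n}.
  \]
\end{definition}

\begin{remark}\label{rem:smaller}
  The series \(E_{i,S}(x)\) is the series \(M(x)\) of a weight system
  on \(S\setminus\{i\}\). Its matrix is the restriction of \(\alpha\),
  its vectors are \((\alpha_{ij})_j\) and \((\alpha_{ji})_j\), and its
  empty path has weight \(\alpha_{ii}\). Indeed, passing to a principal
  submatrix of a nonnegative matrix cannot increase the spectral
  radius.
\end{remark}

\section{A path model for Runge--Kutta methods}\label{sec:paths}

\subsection{The stability function}

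We first show that the linear order conditions prescribe the moments of
a weight system.

\begin{proposition}\label{prop:model}
  Let \(r\) be admissible for \((A,b)\). Then \eqref{eq:weights} is a
  weight system on \([s]\), and
  \begin{equation}\label{eq:moments}
    \mu_0=1,\qquad \mu_n=rb^T(I+rA)^{n-1}\one\quad(n\ge1),\qquad
    M(x)=\psi\Bigl(\frac{rx}{1-x}\Bigr).
  \end{equation}
  In particular, the method has linear order at least \(p\) if and only
  if
  \begin{equation}\label{eq:order}
    M(x)=\exp\Bigl(\frac{rx}{1-x}\Bigr)+O(x^{p+1}).
  \end{equation}
\end{proposition}
\begin{proof}
  Let \(G=I+rA\), so that \(G=(I-\alpha)^{-1}\) and \(\beta^TG=rb^T\).
  The matrix \(\alpha\) is nonnegative with row sums at most \(1\), and
  \(1\) is not an eigenvalue of it. By the Perron--Frobenius theorem,
  its spectral radius is less than \(1\). Since \(v=(I-\alpha)\one\),
  we have
  \[
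    M(x)=v_0+\beta^T\bigl((1-x)I-\alpha\bigr)^{-1}v
    =v_0+\beta^T(I-xG)^{-1}\one
    =1+rx\,b^T(I-xG)^{-1}\one.
  \]
  This gives the formula for \(\mu_n\). For the last identity in
  \eqref{eq:moments}, note that \(I-xG=(1-x)(I-zA)\), where
  \(z=rx/(1-x)\).
\end{proof}

\subsection{A factorization using restricted loops}

Fix a weight system on \([m]\). A \emph{closed path} at \(i\) in
\(S\subseteq[m]\) is a nonempty path on \(S\) whose first and last
entries are \(i\); the path \((i)\) is allowed. Give it the weight
\((1-x)^{-|\omega|}\) times the product of the \(\alpha\)'s over its
steps. Cutting at the visits to \(i\) turns it into a sequence of
restricted loops. Hence the total weight of these closed paths is
\begin{equation}\label{eq:closed}
  \sum_{h\ge0}\frac{E_{i,S}(x)^h}{(1-x)^{h+1}}
  =\frac1{1-x-E_{i,S}(x)}=\frac{1}{q_{i,S}}\cdot\frac1{1-K_{i,S}(x)},
\end{equation}
where
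\begin{equation}\label{eq:K}
  q_{i,S}=1-E_{i,S}(0),\qquad
  K_{i,S}(x)=\frac{x+E_{i,S}(x)-E_{i,S}(0)}{q_{i,S}}.
\end{equation}
At \(x=0\), the sum in \eqref{eq:closed} is at most the \((i,i)\)-entry
of \((I-\alpha)^{-1}\), so \(q_{i,S}>0\). Thus \(K_{i,S}(x)\) has
nonnegative coefficients, no constant term, and a positive linear term.

For a self-avoiding path \(\gamma=(j_1,\dots,j_k)\), let
\(S_l=[m]\setminus\{j_1,\dots,j_{l-1}\}\) and
\[
  K_{\gamma,l}(x)=K_{j_l,S_l}(x),\qquad
  \pi_\gamma=\frac{\wt(\gamma)}{q_{j_1,S_1}\cdots q_{j_k,S_k}}.
\]
The next proposition is a form of the loop erasure of Lawler~\cite{Law}.

\begin{proposition}\label{prop:factor}
  We have
  \[
    M(x)=\sum_{\gamma}\pi_\gamma\prod_{l=1}^{|\gamma|}
    \frac1{1-K_{\gamma,l}(x)},
  \]
  where \(\gamma\) runs over the self-avoiding paths on \([m]\),
  including the empty one.
\end{proposition}
\begin{proof}
  Let \(\omega\) be a nonempty path with first entry \(j_1\). Cut it
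  after its last visit to \(j_1\), and repeat this with the remaining
  path. We obtain a self-avoiding path \(\gamma=(j_1,\dots,j_k)\) and,
  for each \(l\), a closed path at \(j_l\) in \(S_l\). For example,
  \((3,2,3,3,2,1,2,1)\) gives \(\gamma=(3,2,1)\) and the closed paths
  \((3,2,3,3)\), \((2,1,2)\), and \((1)\). Concatenation is the inverse
  operation. The factors of \(\wt(\omega)\) that do not belong to the
  closed paths multiply to \(\wt(\gamma)\). Now apply
  \eqref{eq:closed}.
\end{proof}

\section{Two inequalities for the moments}\label{sec:ineq}

Throughout this section, we fix an integer \(s\ge1\) and let
\[
  c=\frac{2(s+2)}{3(s+1)}.
\]
Note that \(2/3<c\le1\), and that \(c<1\) if \(s\ge2\). We begin with a
single term of Proposition~\ref{prop:factor}.

\begin{lemma}\label{lem:product}
  Let \(1\le k\le s\). For \(l\in[k]\), let
  \(K_l(x)=u_lx+w_lx^2+t_lx^3+\cdots\), where \(u_l>0\), \(w_l\ge0\),
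  and \(u_lt_l\ge cw_l^2\). Write
  \(\prod_{l}(1-K_l(x))^{-1}=\sum_{n\ge0}\nu_nx^n\). Then
  \[
    \nu_2\ge\frac{s+1}{2s}\nu_1^2,\qquad \nu_1\nu_3\ge c\nu_2^2.
  \]
  If equality holds in the first inequality, or if \(s\ge2\) and
  equality holds in the second, then \(k=s\), \(u_1=\dots=u_s\), and
  \(w_1=\dots=w_s=0\).
\end{lemma}
\begin{proof}
  By rescaling \(x\), we may assume that \(\nu_1=\sum_lu_l=1\). Let
  \(h_n\) be the complete homogeneous symmetric polynomial of degree
  \(n\) in the \(u_l\), and let \(W=\sum_lw_l\). Since
  \[
    (1-K_l(x))^{-1}=1+u_lx+(u_l^2+w_l)x^2+(u_l^3+2u_lw_l+t_l)x^3+\cdots,
  \]
  we have
  \begin{equation}\label{eq:nu}
    \nu_2=h_2+W,\qquad \nu_3=h_3+W+\sum_lu_lw_l+\sum_lt_l.
  \end{equation}
  Put \(u_l=0\) for \(k<l\le s\), and define
  \[
    P=\sum_lu_l^2,\qquad
    \delta=P-\frac1s=\sum_{l=1}^s\Bigl(u_l-\frac1s\Bigr)^2,\qquad
    \sigma=\sum_lu_l(u_l-P)^2=\sum_lu_l^3-P^2.
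  \]
  The function \(y\mapsto\sum_lu_l(u_l-y)^2\) is smallest at \(y=P\),
  and \(u_l\le1\). Hence \(0\le\sigma\le\delta\). Expressing \(h_2\)
  and \(h_3\) in terms of power sums gives
  \[
    h_2=\frac{1+P}2,\qquad h_3=\frac{(1+P)(1+2P)}6+\frac\sigma3.
  \]
  Therefore
  \begin{equation}\label{eq:gap2}
    \nu_2-\frac{s+1}{2s}=\frac\delta2+W
  \end{equation}
  and
  \begin{equation}\label{eq:h3}
    h_3-ch_2^2=\frac{(1+P)s\delta}{6(s+1)}+\frac\sigma3
    \ge\frac{\delta}{12}+\frac\sigma3.
  \end{equation}

  Now let \(\zeta_l=w_l/u_l\) for \(l\in[k]\), and let
  \(V=\sum_{l=1}^k u_l(\zeta_l-W)^2\). By the hypothesis and the
  Cauchy--Schwarz inequality,
  \begin{align*}
    \sum_lt_l&\ge c\sum_lu_l\zeta_l^2=cW^2+cV,\\
    \sum_lu_lw_l&=WP+\sum_lu_l(\zeta_l-W)(u_l-P)\ge WP-\sqrt{\sigma V}.
  \end{align*}
  Moreover, \(cV-\sqrt{\sigma V}\ge-\sigma/(4c)\ge-3\sigma/8\). Thus
  \eqref{eq:nu} gives
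  \[
    \nu_3\ge h_3+2h_2W+cW^2-\frac{3\sigma}8.
  \]
  Subtracting \(c\nu_2^2=c(h_2+W)^2\) and using \eqref{eq:h3}, we
  obtain
  \begin{equation}\label{eq:gap3}
    \nu_3-c\nu_2^2\ge\frac\delta{12}-\frac\sigma{24}+2(1-c)h_2W
    \ge\frac\delta{24}+(1-c)W.
  \end{equation}
  The two inequalities follow from \eqref{eq:gap2} and \eqref{eq:gap3}.
  In the stated equality cases we have \(\delta=W=0\), which is the
  last assertion.
\end{proof}

We can now prove the inequalities for an arbitrary weight system. The
first one is due to Aldous and Shepp~\cite{AS}.

\begin{theorem}\label{thm:ineq}
  The moments of a weight system on a set with at most \(s\) elements
  satisfy
  \begin{align}
    \label{eq:second} \mu_0\mu_2&\ge\frac{s+1}{2s}\mu_1^2,\\
    \label{eq:third} \mu_1\mu_3&\ge\frac{2(s+2)}{3(s+1)}\mu_2^2.
  \end{align}
\end{theorem}
\begin{proof}
  We keep \(s\) fixed and use induction on the size \(m\le s\) of the
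  set. If \(m=0\), then \(\mu_n=0\) for \(n\ge1\). Let \(m\ge1\), and
  take the set to be \([m]\).

  For \(i\in S\subseteq[m]\), write
  \(E_{i,S}(x)=\sum_n\varepsilon_nx^n\). By Remark~\ref{rem:smaller}
  and the inductive hypothesis,
  \(\varepsilon_1\varepsilon_3\ge c\varepsilon_2^2\). The coefficients
  of \(x\), \(x^2\), and \(x^3\) in \(q_{i,S}K_{i,S}(x)\) are
  \(1+\varepsilon_1\), \(\varepsilon_2\), and \(\varepsilon_3\). Hence
  every \(K_{i,S}(x)\) satisfies the hypothesis of
  Lemma~\ref{lem:product}.

  Let \(\nu_n(\gamma)\) be the coefficient of \(x^n\) in the product
  indexed by \(\gamma\) in Proposition~\ref{prop:factor}, so that
  \(\mu_n=\sum_\gamma\pi_\gamma\nu_n(\gamma)\). The inequalities of
  Lemma~\ref{lem:product} hold for every \(\gamma\), trivially so for
  the empty one. By the Cauchy--Schwarz inequality,
  \begin{equation}\label{eq:CS}
    \begin{aligned}
      \mu_0\mu_2&\ge\Bigl(\sum_\gamma\pi_\gamma
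      \sqrt{\nu_2(\gamma)}\Bigr)^2\ge\frac{s+1}{2s}\mu_1^2,\\
      \mu_1\mu_3&\ge\Bigl(\sum_\gamma\pi_\gamma
      \sqrt{\nu_1(\gamma)\nu_3(\gamma)}\Bigr)^2\ge c\mu_2^2.
    \end{aligned}
  \end{equation}
  This completes the induction.
\end{proof}

The next proposition shows that an extremal weight system has no
backward steps.

\begin{proposition}\label{prop:equality}
  Consider a weight system on \([s]\) with \(\mu_1>0\). Suppose that
  equality holds in \eqref{eq:second}, or that \(s\ge2\) and equality
  holds in \eqref{eq:third}. Then, after a renumbering of \([s]\),
  \[
    \beta_i=0\ \ (i<s),\qquad v_i=0\ \ (i>1),\qquad
    \alpha_{ij}=0\ \ (j\ne i,i-1),\qquad \alpha_{11}=\dots=\alpha_{ss}.
  \]
\end{proposition}
\begin{proof}
  By \eqref{eq:CS}, every nonempty self-avoiding path of positive
  weight gives equality in Lemma~\ref{lem:product}. In particular, each
  such path has \(s\) entries. Since \(\mu_1>0\), there is at least
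  one, and we may assume that it is \(\gamma=(s,s-1,\dots,1)\).

  If \(\beta_i>0\) for some \(i<s\), or \(v_i>0\) for some \(i>1\), or
  \(\alpha_{ij}>0\) for some \(j<i-1\), then omitting a block of
  \(\gamma\) gives a shorter nonempty self-avoiding path of positive
  weight. Hence all these numbers vanish.

  The series \(K_{\gamma,l}(x)\) are the series \(K_{i,[i]}(x)\) for
  \(i\in[s]\). Suppose that \(\alpha_{ji}>0\) for some \(j<i\). Then
  \((i,i-1,\dots,j,i)\) is a restricted loop in \([i]\) that
  contributes positively to the coefficient of \(x^2\) in
  \(K_{i,[i]}(x)\). This contradicts Lemma~\ref{lem:product}. Thus
  \(\alpha\) is lower bidiagonal, and
  \(K_{i,[i]}(x)=x/(1-\alpha_{ii})\). By the same lemma, the numbers
  \(\alpha_{ii}\) are equal.
\end{proof}

\section{Optimal methods of orders two and three}\label{sec:opt}

In this section, we prove Theorem~\ref{thm:main}. Let \(J\) be the
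\(s\times s\) matrix with \(J_{i,i-1}=1\) and all other entries zero.
Then \((I-J)^{-1}\) is the lower triangular matrix of ones. By
\eqref{eq:moments}, the first three linear order conditions are
successively equivalent to
\begin{equation}\label{eq:target}
  \mu_1=r,\qquad \mu_2=\frac{r(r+2)}2,\qquad
  \mu_3=\frac{r(r^2+6r+6)}6.
\end{equation}
For these values and \(\mu_0=1\), we have
\begin{equation}\label{eq:defects}
  \mu_0\mu_2-\frac{s+1}{2s}\mu_1^2=\frac{r(2s-r)}{2s},\qquad
  \mu_1\mu_3-c\mu_2^2=\frac{r^2\bigl(s^2-1-(r-s+1)^2\bigr)}{6(s+1)}.
\end{equation}

We first verify the known properties \cite{FS08,KMG} of the candidate
methods.

\begin{lemma}\label{lem:family}
  Let \(r>0\) and \(s-1\le r\le2s\). Then \(r\) is admissible for
  \(\RK_s(r)\), and this method has order at least two. If \(s\ge2\)
  and \(r=s-1+\sqrt{s^2-1}\), then its classical order is at least
  three.
\end{lemma}
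\begin{proof}
  Let \(q=(s+1)/(r+2)\), so that \(0<q\le1\). By \eqref{eq:family},
  \(I+rA=q^{-1}(I-J)^{-1}\). Hence
  \[
    \alpha=(1-q)I+qJ,\qquad v=(q,0,\dots,0)^T,\qquad
    \beta=(0,\dots,0,rq/s)^T.
  \]
  Since \(r\le2s\) is equivalent to \(rq\le s\), the number \(r\) is
  admissible. By \eqref{eq:moments},
  \[
    \mu_n=\frac{r}{sq^{n-1}}\binom{s+n-1}{n},\qquad n\ge1.
  \]
  This gives the first two conditions in \eqref{eq:target} and the
  identity \(\mu_1\mu_3=c\mu_2^2\).

  If \(r=s-1+\sqrt{s^2-1}\), then by \eqref{eq:defects} the values in
  \eqref{eq:target} satisfy the same identity, so the third condition
  holds as well. Moreover, the numbers \((A\one)_i\) form an arithmetic
  progression with mean \(1/2\) and difference
  \((r+2)/(r(s+1))=1/\sqrt{s^2-1}\). Their mean square is thus
  \(1/4+1/12=1/3\), which is \eqref{eq:nonlinear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
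  Let \(r\) be admissible. By Proposition~\ref{prop:model},
  Theorem~\ref{thm:ineq}, and \eqref{eq:defects}, linear order two
  implies \(r\le2s\), and linear order three implies
  \(r\le s-1+\sqrt{s^2-1}\). This proves the two bounds. They are
  attained by Lemma~\ref{lem:family}.

  Now suppose that \(\cC\) is equal to the bound \(r\). By
  Lemma~\ref{lem:attained}, \(r\) is admissible, and by
  \eqref{eq:defects} we may apply Proposition~\ref{prop:equality}.
  Renumber the stages accordingly and write \(\alpha_{ii}=1-q\), where
  \(q>0\). For \(i>1\), the condition \(v_i=0\) gives
  \(\alpha_{i,i-1}=q\). Thus
  \[
    I+rA=(I-\alpha)^{-1}=q^{-1}(I-J)^{-1},\qquad
    rb^T=\beta^T(I+rA)=q^{-1}\beta_s\one^T.
  \]
  Since \(b^T\one=1\), we get \(b_i=1/s\). Then
  \(\mu_2=r(s+1)/(2q)\), and \eqref{eq:target} gives
  \(q=(s+1)/(r+2)\). Therefore the method is \(\RK_s(r)\).
\end{proof}

\section{Methods of higher linear order}\label{sec:high}

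In this section, we prove Theorem~\ref{thm:high}. After two preliminary
lemmas, we obtain the upper bound from Proposition~\ref{prop:factor}
and then construct methods that match it.

\begin{lemma}\label{lem:tau}
  The number \(\tau_p\) is finite, and \(H_p(\tau)\) is positive
  definite for \(\tau>\tau_p\). We have \(\tau_4=\tau_5=1\) and
  \(\tau_6=\tau_7=(2+\sqrt7)^{1/3}\).
\end{lemma}
\begin{proof}
  As \(\tau\to\infty\), the numbers \(m_n(\tau)/(2\tau)^{n/2}\) tend to
  the moments of the standard normal distribution. Hence \(\tau_p\) is
  finite.

  Let \(\cL_\tau\) be the linear functional on polynomials with
  \(\cL_\tau(x^n)=m_n(\tau)\). For \(\tau>\tau_p\), choose
  \(\tau'<\tau\) such that \(H_p(\tau')\) is positive semidefinite. If
  \(Z\) is normal with mean \(0\) and variance \(2(\tau-\tau')\), then
  \(\cL_\tau(f(x)^2)=\EE\,\cL_{\tau'}(f(x+Z)^2)\). For \(f\ne0\) of
  degree at most \(p/2\), the function
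  \(z\mapsto\cL_{\tau'}(f(x+z)^2)\) is a nonnegative polynomial with
  the same leading coefficient as \(f^2\). Thus \(\cL_\tau(f^2)>0\).

  The last assertion holds because the leading principal minors of
  \(H_6(\tau)\) are \(1\), \(2\tau\), \(16(\tau^3-1)\), and
  \(768(\tau^6-4\tau^3-3)\).
\end{proof}

For \(\theta>0\), we substitute \(x=\xi/(1+\theta\xi)\) and define
\[
  N(\xi)=(1+\theta\xi)^{-s}M\Bigl(\frac{\xi}{1+\theta\xi}\Bigr),\qquad
  T(\xi)=(1+\theta\xi)^{-s}\exp\Bigl(\frac{r\xi}{1+(\theta-1)\xi}\Bigr).
\]
Then \eqref{eq:order} is equivalent to
\begin{equation}\label{eq:NT}
  N(\xi)=T(\xi)+O(\xi^{p+1}).
\end{equation}

\begin{lemma}\label{lem:limit}
  Fix \(\tau,h\in\RR\). Suppose that \(s\to\infty\),
  \(r=2s-(\tau+o(1))s^{2/3}\), and \(\theta=(r+hs^{1/3})/s\). Then,
  coefficientwise in \(\eta\),
  \[
    T(\eta s^{-1/3})\longrightarrow
    \exp\Bigl(-h\eta+\tau\eta^2-\frac23\eta^3\Bigr).
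  \]
\end{lemma}
\begin{proof}
  We have \(\theta\to2\), and the coefficient of \(\xi^n\) in
  \(\log T(\xi)\) is
  \((-1)^{n-1}\bigl(r(\theta-1)^{n-1}-s\theta^n/n\bigr)\). For \(n=1\),
  this is \(-hs^{1/3}\). For \(n=2\), it is
  \(\frac\theta2(2s-s\theta)+O(s^{1/3})=(\tau+o(1))s^{2/3}\). For
  \(n=3\), it is \((-2/3+o(1))s\). For \(n\ge4\), it is
  \(O(s)=o(s^{n/3})\).
\end{proof}

\begin{proposition}\label{prop:upper}
  Fix \(p\ge4\). Consider a sequence of methods of linear order at
  least \(p\) with \(s\to\infty\), having admissible numbers
  \(r=2s-(\tau+o(1))s^{2/3}\), where \(\tau\ge0\). Then
  \(\tau\ge\tau_p\).
\end{proposition}
\begin{proof}
  We may assume that \(p\) is even. Let \(\theta=r/s\), so that
  \(0<\theta\le2\). We will show that \(N(\xi)\) is close to the moment
  generating function of a real random variable.

  Fix a self-avoiding path \(\gamma\), put \(K_{\gamma,l}=0\) for
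  \(|\gamma|<l\le s\), and write
  \(K_{\gamma,l}(\xi)-\theta\xi=\sum_{j\ge1}\kappa_{l,j}\xi^j\). Note
  that \(\kappa_{l,j}\ge0\) for \(j\ge2\). Define
  \[
    N_\gamma(\xi)=\prod_{l=1}^s\Bigl(1-\sum_{j\ge1}
    \frac{\kappa_{l,j}\xi^j}{(1+\theta\xi)^{j-1}}\Bigr)^{-1},\qquad
    \widehat N_\gamma(\xi)=\prod_{l=1}^s
    \Bigl(1-\sum_{j\ge1}\kappa_{l,j}\xi^j\Bigr)^{-1}.
  \]
  By Proposition~\ref{prop:factor}, we have
  \(N=\sum_\gamma\pi_\gamma N_\gamma\) and \(\sum_\gamma\pi_\gamma=1\).

  By \eqref{eq:K}, the series \(K_{\gamma,l}(\xi)-\theta\xi\) has the
  form \(d\xi+\sum_{n\ge1}g_n((1-\xi)^{-n}-1)\), where \(d\in\RR\),
  \(g_n\ge0\), and the sum converges near \(0\). Take a compound
  Poisson process with drift \(d\) in which gamma distributed jumps of
  shape \(n\) and scale \(1\) occur at rate \(g_n\). Its value at an
  independent exponential time of mean \(1\) has the \(l\)th factor of
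  \(\widehat N_\gamma\) as its moment generating function. Hence
  \(\widehat N_\gamma(\xi)=\EE e^{\xi X_\gamma}\) near \(0\) for a real
  random variable \(X_\gamma\). Let
  \(\rho=\rho_\gamma=(\EE X_\gamma^p)^{1/p}\). Up to
  \eqref{eq:compare} below, all implied constants depend only on \(p\).

  Give \(\kappa_{l,j}\) the degree \(j\). We claim that, for
  \(2\le j\le p\) and each monomial \(f\) of degree \(j\),
  \begin{equation}\label{eq:monomial}
    \sum_{l=1}^s|f(\kappa_{l,1},\kappa_{l,2},\dots)|=O(\rho^j).
  \end{equation}
  By H\"older's inequality, \([\xi^j]\widehat N_\gamma=O(\rho^j)\) for
  \(j\le p\), and therefore
  \([\xi^j]\log\widehat N_\gamma=O(\rho^j)\). For \(j=2\), the latter
  coefficient is \(\sum_l(\kappa_{l,2}+\kappa_{l,1}^2/2)\). This proves
  the claim for \(j=2\), and it also gives \(\kappa_{l,1}=O(\rho)\).
  Let \(j\ge3\) and assume the claim for smaller degrees. A monomial of
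  degree \(j\) other than \(\kappa_{l,j}\) is the product of some
  \(\kappa_{l,i}=O(\rho^i)\) and a monomial of degree \(j-i\ge2\), so
  it satisfies \eqref{eq:monomial}. The sum \(\sum_l\kappa_{l,j}\) has
  nonnegative terms, and it differs from
  \([\xi^j]\log\widehat N_\gamma\) by a fixed linear combination of the
  sums of these other monomials. This proves the claim.

  For \(n\le p\), the contribution of the \(l\)th factors to
  \([\xi^n]\log(N_\gamma/\widehat N_\gamma)\) is a fixed polynomial in
  \(\theta\) and the \(\kappa_{l,j}\). It is homogeneous of degree
  \(n\) if \(\theta\) has degree \(1\). It vanishes when \(\theta=0\),
  and also when \(\kappa_{l,j}=0\) for all \(j\ge2\). Hence each of its
  monomials has degree between \(2\) and \(n-1\) in the
  \(\kappa_{l,j}\). By \eqref{eq:monomial},
  \([\xi^n]\log(N_\gamma/\widehat N_\gamma)=O((1+\rho)^{n-1})\).
  Exponentiating and multiplying by \(\widehat N_\gamma\), we obtain
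  \([\xi^n](N_\gamma-\widehat N_\gamma)=O((1+\rho)^{n-1})\).

  Now let \(X\) be \(X_\gamma\) with probability \(\pi_\gamma\), and
  let
  \(R=(\EE X^p)^{1/p}=(\sum_\gamma\pi_\gamma\rho_\gamma^p)^{1/p}\).
  Averaging over \(\gamma\) and using \eqref{eq:NT} and H\"older's
  inequality, we get
  \begin{equation}\label{eq:compare}
    \frac{\EE X^n}{n!}=[\xi^n]T(\xi)+O\bigl((1+R)^{n-1}\bigr),
    \qquad 1\le n\le p.
  \end{equation}
  By Lemma~\ref{lem:limit} with \(h=0\), the case \(n=p\) reads
  \(R^p=O(s^{p/3})+O((1+R)^{p-1})\), so \(R=O(s^{1/3})\). Then
  \eqref{eq:compare} and the same lemma show that
  \(\EE(s^{-1/3}X)^n\to m_n(\tau)\) for \(n\le p\). Thus \(H_p(\tau)\)
  is a limit of positive semidefinite matrices, and \(\tau\ge\tau_p\).
\end{proof}

\begin{proposition}\label{prop:lower}
  Fix \(p\ge4\) and \(\tau>\tau_p\). For all sufficiently large \(s\),
  there is a singly diagonally implicit method with \(s\) stages and
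  linear order at least \(p\) for which \(r=2s-\tau s^{2/3}\) is
  admissible.
\end{proposition}
\begin{proof}
  In the space \(\RR[\eta]/(\eta^{p+1})\), let \(\mathcal K\) be the
  convex cone generated by the \(e^{y\eta}\) with \(y\in\RR\). Under
  the pairing that makes \((x^n)\) dual to \((\eta^n/n!)\), its dual
  cone consists of the polynomials of degree at most \(p\) that are
  nonnegative on \(\RR\). These are sums of squares. By
  Lemma~\ref{lem:tau}, \(g=\exp(\tau\eta^2-2\eta^3/3)\) pairs
  positively with each nonzero element of the dual cone. Hence \(g\) is
  an interior point of \(\mathcal K\). It follows that \(g\) has
  positive coordinates in some basis \(g_0,\dots,g_p\) consisting of
  elements of \(\mathcal K\). Write the elements of this basis as
  nonnegative combinations of finitely many \(e^{y_i\eta}\).

  Choose \(h>\max_iy_i\), and let
  \[
    \theta=\frac{r+hs^{1/3}}s,\qquad
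    j_i=\Bigl\lfloor\frac{(h-y_i)s^{1/3}}2\Bigr\rfloor.
  \]
  For large \(s\), we have \(\theta>1\) and \(0\le j_i<s\). As
  \(s\to\infty\),
  \[
    e^{h\eta}(1+\theta\eta s^{-1/3})^{-j_i}\to e^{y_i\eta},\qquad
    e^{h\eta}T(\eta s^{-1/3})\to g,
  \]
  where the second limit is Lemma~\ref{lem:limit}. Having positive
  coordinates is preserved under small changes of the vector and of the
  basis. Therefore, for large \(s\), there are numbers \(\pi_i\ge0\)
  such that
  \begin{equation}\label{eq:mixture}
    \sum_i\pi_i(1+\theta\xi)^{-j_i}=T(\xi)+O(\xi^{p+1}).
  \end{equation}
  In particular, \(\sum_i\pi_i=1\).

  Let \(\alpha=(1-\theta^{-1})I+\theta^{-1}J\), and let \(\beta_k\) be
  the sum of the \(\pi_i\) with \(s-j_i=k\). Define a singly diagonally
  implicit method by \(I+rA=(I-\alpha)^{-1}\) and
  \(rb^T=\beta^T(I+rA)\). Then \(r\) is admissible, with \(v_0=0\) and
  \(v=(\theta^{-1},0,\dots,0)^T\). By Proposition~\ref{prop:factor},
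  \(M(x)=\sum_i\pi_i(1-\theta x)^{-(s-j_i)}\). Hence \(N(\xi)\) is the
  left-hand side of \eqref{eq:mixture}, and \eqref{eq:NT} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
  Proposition~\ref{prop:lower} gives the lower bound. If the upper
  bound failed, there would be \(\tau'<\tau_p\) and a sequence of
  methods of linear order at least \(p\) with \(s\to\infty\) and
  admissible numbers \(r\ge2s-\tau's^{2/3}\). Since \(r\le2s\), a
  subsequence of \((2s-r)/s^{2/3}\) would converge to some
  \(\tau\in[0,\tau']\), contradicting Proposition~\ref{prop:upper}. The
  values of the constants are given in Lemma~\ref{lem:tau}.
\end{proof}

\section{Multistep methods}\label{sec:multi}

In this section, we show that using earlier time steps does not improve
the bound \(2s\). We work with the following extension of
\eqref{eq:SO}, in which \(m\) values are computed at each step and
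\(F\) is evaluated at the first \(s\) of them.

\begin{definition}\label{def:multi}
  Let \(m\ge s\) and \(r>0\). A \emph{multistep method with \(s\)
    stages and coefficient \(r\)} is a scheme
  \begin{equation}\label{eq:multi}
    y_i^n=\sum_{l=0}^k\sum_{j=1}^m\left(\lambda^{(l)}_{ij}y_j^{n-l}
    +\alpha^{(l)}_{ij}\Bigl(y_j^{n-l}
    +\frac{\Delta t}rF(y_j^{n-l})\Bigr)\right),\qquad i\in[m],
  \end{equation}
  where the matrices \(\lambda^{(l)}\) and \(\alpha^{(l)}\) are
  nonnegative, \(\alpha^{(l)}_{ij}=0\) for \(j>s\),
  \(\sum_l(\lambda^{(l)}+\alpha^{(l)})\one=\one\), and
  \(I-\lambda^{(0)}-\alpha^{(0)}\) is invertible. It has \emph{linear
    order at least two} if there are real numbers \(c_i\) and \(d_i\)
  such that
  \[
    y_i^n=e^{nz}Y_i(z),\qquad Y_i(z)=\exp(c_iz+d_iz^2),
  \]
  satisfies \eqref{eq:multi} with \(\Delta tF(y)=zy\) up to \(O(z^3)\).
\end{definition}

The invertibility condition says that \eqref{eq:multi} determines
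\(y^n\) when \(\Delta t=0\). The form \eqref{eq:multi} includes
Runge--Kutta methods with \(m=s+1\), SSP linear multistep methods with
\(m=s=1\), and SSP general linear methods in the convex form used in
\cite{GKS,Spi07}. Values of \(F\) from earlier steps may be reused.
Since \(c_i\) and \(d_i\) are arbitrary, no accuracy is required of the
individual stages.

\begin{theorem}\label{thm:multi}
  If a multistep method with \(s\) stages and coefficient \(r\) has
  linear order at least two, then \(r\le2s\).
\end{theorem}
\begin{proof}
  Let \(\Lambda(\zeta)=\sum_l\lambda^{(l)}\zeta^l\) and
  \(\cA(\zeta)=\sum_l\alpha^{(l)}\zeta^l\). The vector \(Y=(Y_i(z))\)
  satisfies
  \begin{equation}\label{eq:Y}
    Y=\Lambda(e^{-z})Y+(1+z/r)\cA(e^{-z})Y+O(z^3).
  \end{equation}

  We first claim that \(\Lambda(1)\) has spectral radius less than
  \(1\). Otherwise there is a nonzero row vector \(\pi\ge0\) with
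  \(\pi\Lambda(1)=\pi\). Then
  \(\pi\cA(1)\one=\pi(\one-\Lambda(1)\one)=0\), so
  \(\pi\alpha^{(l)}=0\) for all \(l\). Multiplying \eqref{eq:Y} by
  \(\pi\) and taking the coefficient of \(z\) gives
  \(\pi\Lambda'(1)\one=0\), so \(\pi\lambda^{(l)}=0\) for \(l\ge1\).
  Thus \(\pi(I-\lambda^{(0)}-\alpha^{(0)})=0\), a contradiction.

  View the two terms in \eqref{eq:multi} as two kinds of steps from
  \((n,i)\) to \((n-l,j)\), with weights \(\lambda^{(l)}_{ij}\) and
  \(\alpha^{(l)}_{ij}\). Call a path \emph{restricted} if it stops with
  its first step of the second kind. The total weight \(R^{(l)}_{ij}\)
  of the restricted paths from \((n,i)\) to \((n-l,j)\) is given by
  \[
    \sum_{l\ge0}R^{(l)}\zeta^l=(I-\Lambda(\zeta))^{-1}\cA(\zeta).
  \]
  By the claim, this series has radius of convergence greater than
  \(1\). Its value at \(\zeta=1\) has row sums \(1\), and
  \(R^{(l)}_{ij}=0\) for \(j>s\). Hence \eqref{eq:Y} gives, for
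  \(i\in[s]\),
  \begin{equation}\label{eq:reduced}
    \frac1{1+z/r}=\sum_{j\in[s]}\sum_{l\ge0}R^{(l)}_{ij}
    \exp\bigl(-(l+c_i-c_j)z+(d_j-d_i)z^2\bigr)+O(z^3).
  \end{equation}

  Let \((\pi_i)\) be a stationary distribution of the stochastic matrix
  \((\sum_lR^{(l)}_{ij})_{i,j\in[s]}\). Choose a random triple
  \((i,j,l)\) with probability \(\pi_iR^{(l)}_{ij}\), and let
  \(D=l+c_i-c_j\). Since \(i\) and \(j\) have the same distribution,
  \(\EE(d_j-d_i)=0\). Averaging \eqref{eq:reduced} over \(i\) and
  comparing coefficients, we obtain
  \begin{equation}\label{eq:ED}
    \EE D=\frac1r,\qquad \EE D^2=\frac2{r^2}.
  \end{equation}

  The distribution of \((i,j)\) is a circulation on \([s]\), so it is a
  nonnegative combination of directed cycles, each with at most \(s\)
  edges. On each edge \((i,j)\) of such a cycle, choose \(l\) according
  to its conditional distribution given \((i,j)\). The sum of \(D\)
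  around the cycle is the sum \(L\) of the chosen values of \(l\),
  which is a nonnegative integer. Therefore the sum of \(D^2\) around
  the cycle is at least \(L^2/s\ge L/s\). Taking expectations and
  adding over the cycles gives \(\EE D^2\ge\EE D/s\). By
  \eqref{eq:ED}, this means that \(r\le2s\).
\end{proof}

The bound in Theorem~\ref{thm:multi} is attained by \(\RK_s(2s)\).

For classical orders greater than three, Theorem~\ref{thm:high} gives
only an upper bound, because our argument does not use the nonlinear
order conditions. A Runge--Kutta method with \(\cC>0\) has classical
order at most six \cite{Kra91}, so three cases remain.

\begin{problem}
  Determine the largest SSP coefficient of a Runge--Kutta method with
  \(s\) stages and classical order four, five, or six. Is it always
  attained by a diagonally implicit method, as the computations in
  \cite{KMG} suggest?
\end{problem}

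\end{document}
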